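\documentclass[notitlepage,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,cite}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Km}{\mathbf{K}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}{\coloneqq}

\begin{document}

\title[Brownian entanglement through windows of arbitrary size]
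{On Brownian entanglement through windows\\ of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reflecting Brownian motion moves in a bounded planar region that is split by a wall with $N\ge3$ windows. Bonner, Thiffeault and Valk\'o proved a law of large numbers and a central limit theorem for the length of its homotopy class in a Markov chain model for vanishing windows. We prove both for the Brownian motion itself, in real time, for windows of any size and Lipschitz boundaries, with the optimal Berry--Esseen rate. The drift and the variance are positive, and are given by a Fredholm determinant built from a system of quadratic operator equations. For a straight wall we find their behavior at both ends of the range of window sizes. For windows of size $\eps$ they are of order $1/\log(1/\eps)$, and a finite quadratic system gives them up to $O(\eps^2)$. If the wall segments shrink to size $\delta$ instead, the drift grows like $\log\log(1/\delta)$ and the variance like $\log(1/\delta)$, with the same explicit constant.
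\end{abstract}

\maketitle

\section{Motivation}\label{sec:motivation}

Take a bounded planar region $D$, split it into two halves by a wall, and open $N\ge 3$ windows in the wall. A reflecting Brownian motion in $D$ keeps threading the windows, and its homotopy class at time $t$ is a word $W_t$ in the fundamental groupoid of $D$. The length $|W_t|$ measures how entangled the path has become with the wall. We ask how fast this length grows and how it fluctuates.

The question was posed by Bonner, Thiffeault and Valk\'o \cite{BTV}. They replace the Brownian motion by a Markov chain which takes one step for each new window visited, and which forgets both the elapsed time and the position inside the window. For this chain they prove a law of large numbers and a central limit theorem, with constants determined by finitely many quadratic equations \cite[Theorem~3.2]{BTV}. The chain is meant to describe very small windows. The narrow escape problem suggests that it does \cite[Remark~2.6]{BTV}, but no limit theorem for the Brownian word is proved there.

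In this paper we treat the Brownian motion directly. Our main result (Theorem~\ref{thm:main}) holds for windows of every size. It states that $|W_t|/t\to\gamma>0$, that the distribution function of $(|W_t|-\gamma t)/\sqrt t$ is within $O(t^{-1/2})$ of a normal one with variance $\sigma^2>0$, and that the formulas of \cite{BTV} become exact once numbers are replaced by integral operators on the windows. We then evaluate the constants in the two extreme regimes. For windows of size $\eps$ in a straight wall, Theorem~\ref{thm:narrow} gives them to all orders in $1/\log(1/\eps)$ and justifies the Markov chain model with an error $O(\eps^2)$. Theorem~\ref{thm:wide} covers the case in which the $N-1$ wall segments between the windows have small size $\delta$. The leading terms of the drift are
\[
\gamma\sim\frac{\pi(N-2)}{2|D|\log(1/\eps)}\qquad\text{and}\qquad
\gamma\sim\frac{2(N-1)}{\pi|D|}\log\log(1/\delta),
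\]
respectively, where $|D|$ is the area of the region.

The study of Brownian winding goes back to Spitzer \cite{Spitzer}. Winding numbers, which see only the Abelianized word, were analyzed by Pitman and Yor \cite{PY} for several points in the plane, and by Geng and Iyer \cite{GI} for reflecting Brownian motion on a compact manifold. On the non-Abelian side, Gruet \cite{Gruet} found the normalization $t\log t$ for the word length on the thrice-punctured sphere. The double logarithm above is what remains of his factor $\log t$ when the punctures have positive size. Ledrappier \cite{Led95} proved a central limit theorem for the distance traveled on the universal cover of a closed negatively curved manifold.

Much more is known for random walks. Central limit theorems for the length were proved on free groups by Sawyer and Steger \cite{SS} and Ledrappier \cite{Led01}, on hyperbolic groups and beyond in \cite{BQ,Gou17,MS}, and on free products of graphs by Gilch \cite{Gilch}. Lalley \cite{Lalley} obtained sharp estimates for finite range walks on free groups. Two papers on dependent increments are close to ours. Bordenave and Dubail \cite{BD} use matrix quadratic equations to compute the drift of walks with finitely many internal states. Astudillo Hernandez and Stadlbauer \cite{AS} use contraction on average to prove an almost sure invariance principle for the Green distance of walks driven by a subshift of finite type. These works do not cover the Brownian word, and we know of no earlier formula or rate of convergence for it.

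Several of our tools are borrowed. The first-passage equations and the determinant are operator versions of those in \cite{BTV}, which build on \cite{SS}. The rate of convergence comes from the spectral method of Le Page \cite{LP}, as in \cite{Led01,Gou17}. Summing logarithmic series with a matrix of Green's functions is a technique of Ward and coauthors \cite{PWPK}, and layer potentials were applied to narrow escape in \cite{AKKL}.

Section~\ref{sec:setup} sets up the problem, and Section~\ref{sec:main} states the results. Section~\ref{sec:examples} works out examples. In Section~\ref{sec:outline} we reduce the theorems to five propositions, whose proofs fill Section~\ref{sec:proofs}. Three auxiliary lemmas are proved in Appendix~\ref{sec:appendix}.

\section{Preliminaries}\label{sec:setup}

Throughout, $N\ge3$. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. The index $k$ takes the values $\pm1$, which we also write as $\pm$.

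\subsection{The fundamental groupoid}

The groupoid $\mathbb G_N$ has objects $1,\dots,N$. Its arrows are generated by the elements $A_{i,j}^{(k)}$, $i\neq j$, with source $i$ and target $j$, subject to
\[
A_{i,j}^{(k)}A_{j,m}^{(k)}=A_{i,m}^{(k)},
\]
where $A_{i,i}^{(k)}\defn e_i$ is the unit at $i$. We use two facts from \cite[Lemmas~2.1 and~2.5]{BTV}.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Every arrow is in exactly one way a \emph{reduced word}, that is, a possibly empty product of generators with alternating upper indices.
\item\label{G2} A sequence that leads from $w$ to $wg$ by right multiplications with generators visits $wg'$ for every prefix $g'$ of the reduced word $g$, in order.
\end{enumerate}
We identify arrows with reduced words and write $|w|$ for the number of letters of $w$. Fix weights $|A_{i,j}^{(k)}|_L\ge0$ with maximum $L_*>0$, and let $|w|_L$ be the total weight of the letters of $w$. Right multiplication by a generator appends, deletes or replaces one letter, so
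\begin{equation}\label{eq:lip}
\big||wg|_L-|w|_L\big|\le L_*|g|.
\end{equation}

Let $\can(w,g)$ be the length of the longest common prefix of $w^{-1}$ and $g$. To reduce the product $wg$ one cancels $\can(w,g)$ pairs of letters and then merges at most one more pair. For words with the same target, let $w\wedge w'$ be the length of their longest common suffix.

\begin{lemma}\label{lem:suffix}
We have
\[
wg\wedge w'g\ \ge\ (w\wedge w')+|g|-2\max\{\can(w,g),\can(w',g)\}-2 .
\]
If $|g|<w\wedge w'$, then $|wg|_L-|w|_L=|w'g|_L-|w'|_L$.
\end{lemma}

Let $\mathbb U$ consist of the loops $A_{1,2}^{(1)}A_{2,1}^{(-1)}$ and $A_{1,3}^{(1)}A_{3,1}^{(-1)}$ and their inverses.

\begin{lemma}\label{lem:kesten}
Let $u_1,\dots,u_r$ be independent and uniform on $\mathbb U$. For any arrows $g_0,\dots,g_r,w$ for which the product is defined,
\[
\PP(g_0u_1g_1\cdots u_rg_r=w)\le(\sqrt3/2)^r.
\]
\end{lemma}

\subsection{The Brownian word}\label{sec:bm}

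Let $D_+$ and $D_-$ be disjoint, bounded, simply connected Lipschitz domains in the plane. The \emph{windows} $I_1,\dots,I_N$ are disjoint closed arcs of positive length in $\partial D_+\cap\partial D_-$. The region $D$ is obtained by gluing the closures of $D_+$ and $D_-$ along the windows and nowhere else. Its area is $|D|=|D_+|+|D_-|$. The reflecting Brownian motion $B_t$ is the diffusion on $D$ with Dirichlet form $\frac12\int|\nabla f|^2$, defined on pairs of functions in $H^1(D_\pm)$ whose traces agree on the windows.

Let $J_t$ be the index of the last window visited by time $t$. If $B_0$ is not on a window, $J_0$ may be chosen freely. Let $W_0$ be a word with target $J_0$. Whenever $J_t$ changes from $i$ to $j$ with the path arriving from $D_k$, we multiply $W_t$ on the right by $A_{i,j}^{(k)}$. If $B_0$ lies on a window, then $W_0^{-1}W_t$ is the homotopy class of the path up to its last visit to a window.

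\subsection{The Markov process on the groupoid}\label{sec:process}

Only a few properties of this process are needed for the main theorem. Let time be $[0,\infty)$ or $\{0,1,2,\dots\}$, and let $(W_t,X_t)$ be a right-continuous strong Markov process. Each state $x$ of $X$ carries a label $J(x)\in\{1,\dots,N\}$, and $W_t$ is a word with target $J(X_t)$. The law of $(W_0^{-1}W_t,X_t)_{t\ge0}$ depends only on $X_0$. The word changes only at times $\tau_1<\tau_2<\cdots$, each time by right multiplication with one generator. At these times $X$ lies in a set $I=I_1\sqcup\dots\sqcup I_N$, where $I_j$ consists of states with label $j$. We put $\tau_0=0$, write $\PP_{w,x}$ for the law started from $(w,x)$, and write $\PP_x$ if $w$ is a unit.

For $\operatorname{Re}\lambda>0$ define kernels from $I_i$ to $I_j$, whenever they are finite, by
\begin{equation}\label{eq:P}
P_{i,j}^{(k)}(\lambda)f(x)\defn\EE_x\big[\lambda^{\tau_1}f(X_{\tau_1});\,W_{\tau_1}=A_{i,j}^{(k)}\big],\qquad x\in I_i .
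\end{equation}

\begin{assumption}\label{ass:harnack}
There are probability measures $\nu_{i,j}^{(k)}$ on $I_j$ with $P_{i,j}^{(k)}(1)(x,\cdot)\asymp\nu_{i,j}^{(k)}$, uniformly in $x\in I_i$.
\end{assumption}

\begin{assumption}\label{ass:time}
We have $\sup_x\EE_x\lambda^{\tau_1}<\infty$ for some $\lambda>1$. Also, $b(\lambda)\defn\sup_{x\in I}\EE_x\lambda^{\tau_1}$ tends to $0$ as $\lambda\downarrow0$.
\end{assumption}

\begin{assumption}\label{ass:doeblin}
For some $t_0$, all the laws $\PP_x(X_{t_0}\in\cdot)$ dominate one nonzero measure.
\end{assumption}

\begin{lemma}\label{lem:examples}
These assumptions hold for
\begin{enumerate}[label=(\alph*)]
\item the Brownian word in real time, with $X_t=(B_t,J_t)$;
\item the Brownian word observed at successive visits to new windows, with $X_n$ the position in the window;
\item the Markov chain of \cite{BTV}, in which each $I_j$ is a point and a word with target $i$ is multiplied at each step by $A_{i,j}^{(k)}$ with probability $p_{i,j}^{(k)}>0$.
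\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:bvp}
In case (a) the kernels solve a linear elliptic problem. Close all windows except $I_i$, and solve $\frac12\Delta u=su$ with $u=f$ on the side of $I_j$ that faces $D_k$, with $u=0$ on all other sides of the closed windows, and with Neumann conditions elsewhere. Then $P_{i,j}^{(k)}(e^{-s})f$ is the restriction of $u$ to $I_i$. For $s>0$ and $u\in H^1$ this is the identification of hitting operators with orthogonal projections \cite[Theorem~4.3.1]{FOT}.
\end{remark}

\section{Statement of main results}\label{sec:main}

The constants in our limit theorems are built from the following operators.

\begin{proposition}\label{prop:R}
Suppose that Assumptions~\ref{ass:harnack}--\ref{ass:doeblin} hold. Starting from zero, iterate the right side of the system
\begin{equation}\label{eq:R}
R_{i,j}^{(k)}=P_{i,j}^{(k)}+\sum_{m\ne i,j}P_{i,m}^{(k)}R_{m,j}^{(k)}+\sum_{m\ne i}P_{i,m}^{(-k)}R_{m,i}^{(-k)}R_{i,j}^{(k)} .
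\end{equation}
For $\lambda$ in a complex neighborhood of $1$ the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The iterates converge geometrically fast, as operators on bounded functions, to a solution $R_{i,j}^{(k)}(\lambda)$. For real $\lambda$ it is the smallest non-negative solution.
\item\label{R2} Let $\nu^{(k)}$ be the average of the measures $\nu_{i,j}^{(k)}$ over all pairs $i\ne j$. Then $R_{i,j}^{(k)}(1)(x,\cdot)\asymp\nu^{(k)}|_{I_j}$, uniformly in $x\in I_i$.
\item\label{R3} The operator $R_{i,j}^{(k)}(\lambda)$ maps $L^2(I_j,\nu^{(k)})$ boundedly into the bounded functions. As a map into $L^2(I_i,\nu^{(-k)})$ it is Hilbert--Schmidt and analytic in $\lambda$.
\end{enumerate}
\end{proposition}

Let $\Bm(k;\lambda,z):L^2(\nu^{(k)})\to L^2(\nu^{(-k)})$ be the $N\times N$ block operator with zero diagonal and off-diagonal blocks
\[
B_{i,j}(k;\lambda,z)\defn z^{|A_{i,j}^{(k)}|_L}R_{i,j}^{(k)}(\lambda).
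\]
A product of two Hilbert--Schmidt operators is trace class. Hence the Fredholm determinant \cite{Simon}
\begin{equation}\label{eq:h}
h(\lambda,z)\defn\det\big[\Id-\Bm(1;\lambda,z)\,\Bm(-1;\lambda,z)\big]
\end{equation}
is analytic near $(1,1)$. With subscripts denoting derivatives at $(1,1)$, put
\begin{equation}\label{eq:constants}
\gamma\defn\frac{h_z}{h_\lambda},\qquad
\sigma^2\defn\frac{h_{zz}+h_z-2\gamma h_{z\lambda}+\gamma^2(h_{\lambda\lambda}+h_\lambda)}{h_\lambda}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $W_t$ be the Brownian word in any region as in Section~\ref{sec:bm}, or any other process satisfying Assumptions~\ref{ass:harnack}--\ref{ass:doeblin}. Then $h_\lambda\neq0$, $\gamma>0$ and $\sigma^2>0$. For every initial condition there is a $C$ such that
\begin{subequations}
\begin{gather}
\lim_{t\to\infty}\frac{|W_t|_L}{t}=\gamma\quad\text{a.s.},\label{eq:lln}\\
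\sup_{y\in\mathbb R}\bigg|\PP\bigg(\frac{|W_t|_L-\gamma t}{\sigma\sqrt t}\le y\bigg)-\Phi(y)\bigg|\le\frac{C}{\sqrt t},\qquad t\ge1,\label{eq:be}
\end{gather}
\end{subequations}
where $\Phi$ is the standard normal distribution function. Moreover, $\EE|W_t|_L=\gamma t+O(1)$ and $\operatorname{Var}|W_t|_L=\sigma^2t+O(1)$. If the weights are integers, the left side of \eqref{eq:be} is at least $c/\sqrt t$ for large $t$.
\end{theorem}

We turn to small windows. Fix $D_\pm$ and distinct points $x_1,\dots,x_N$ of the real axis, each the center of a disk whose open upper and lower halves lie in $D_+$ and $D_-$. Let $I_i=[x_i-\alpha_i\eps,x_i+\alpha_i\eps]$ with fixed $\alpha_i>0$. Let $\Gamma_k(x,y;s)$ be $\pi/2$ times the kernel of $(s-\frac12\Delta)^{-1}$ in $D_k$, with Neumann conditions on all of $\partial D_k$. Define $N\times N$ matrices $\mathbf G_k(s)$ by
\[
(\mathbf G_k)_{i,j}\defn
\begin{cases}
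\Gamma_k(x_i,x_j;s),& i\ne j,\\[2pt]
\log\dfrac{2}{\alpha_i\eps}+\lim\limits_{y\to x_i}\big(\Gamma_k(x_i,y;s)+\log|x_i-y|\big),& i=j,
\end{cases}
\]
and define the numbers
\begin{equation}\label{eq:phat}
\hat p_{i,j}^{(k)}(e^{-s})\defn-\frac{(\mathbf G_k^{-1})_{i,j}}{(\mathbf G_+^{-1})_{i,i}+(\mathbf G_-^{-1})_{i,i}},\qquad i\neq j.
\end{equation}
We will see that the singularity at $s=0$ is removable for small $\eps$. Let $\hat\gamma$ and $\hat\sigma^2$ be computed from \eqref{eq:R}--\eqref{eq:constants} with these numbers in place of the operators $P_{i,j}^{(k)}(\lambda)$. This involves only a finite system and an $N\times N$ determinant.

\begin{theorem}\label{thm:narrow}
Let $\eps\to0$ and put $\ell=\log(1/\eps)$.
\begin{enumerate}[label=(\roman*)]
\item The constants of the Brownian word in real time satisfy
\[
\gamma=\hat\gamma+O(\eps^2/\ell),\qquad\sigma^2=\hat\sigma^2+O(\eps^2/\ell).
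\]
Both $\ell\hat\gamma$ and $\ell\hat\sigma^2$ are convergent power series in $1/\ell$.
\item The numbers $\hat p_{i,j}^{(k)}(1)=\frac1{2N-2}+O(1/\ell)$ are the transition probabilities of a chain as in Lemma~\ref{lem:examples}(c). Its constants differ by $O(\eps^2)$ from those of the Brownian word observed at visits to new windows.
\end{enumerate}
\end{theorem}

For the opposite regime, fix $D_\pm$ and real numbers $b_0<b_1<\dots<b_N$. Suppose that $[b_0,b_N]$ has a planar neighborhood whose parts above and below the real axis lie in $D_+$ and $D_-$. Let the windows be the components of
\[
[b_0,b_N]\setminus\bigcup_{j=1}^{N-1}(b_j-\delta,b_j+\delta).
\]

\begin{theorem}\label{thm:wide}
For the Brownian word in real time and the length $|\cdot|$, as $\delta\to0$,
\[
\gamma=\frac{2(N-1)}{\pi|D|}\log\log\frac1\delta+O(1),\qquad
\sigma^2=\Big(\frac{2(N-1)}{\pi|D|}+o(1)\Big)\log\frac1\delta .
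\]
\end{theorem}

\begin{remark}
Unlike Theorem~\ref{thm:main}, the last two theorems use that the wall is straight near the windows. We do not claim that the error terms in them are optimal.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{The finite chain}
In case (c) of Lemma~\ref{lem:examples} we have $P_{i,j}^{(k)}(\lambda)=\lambda p_{i,j}^{(k)}$. Then \eqref{eq:R}--\eqref{eq:constants} are the equations of \cite{BTV}, and Theorem~\ref{thm:main} contains \cite[Theorem~3.2]{BTV}.

\subsection{Round obstacles}
The wall need not be thin. Remove from an open disk $N-1$ disjoint closed disks centered on a diameter. What remains of the diameter consists of $N$ segments, whose closures we take as windows. They cut the region into two simply connected Lipschitz domains. So Theorem~\ref{thm:main} describes the non-Abelian winding of a reflecting Brownian motion around these obstacles, whatever their radii.

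\subsection{Small windows with the word length}
We compute the first term of the series in Theorem~\ref{thm:narrow}(i) for the length $|\cdot|$. Put $s=v/\ell$. By Proposition~\ref{prop:kernel} below, as $\eps\to0$,
\begin{equation}\label{eq:plimit}
\hat p_{i,j}^{(k)}\to\frac{q_k}{2-q_+-q_-},\qquad q_k\defn\frac1{N+2v|D_k|/\pi}.
\end{equation}
In the limit $R_{i,j}^{(k)}=R_k$ does not depend on $i,j$. With $n=N-1$, the system \eqref{eq:R} reads
\[
(2-nq_k-q_{-k})R_k=q_k+nq_{-k}R_+R_- ,\qquad k=\pm,
\]
and near $(v,z)=(0,1)$ the determinant vanishes exactly when $n^2z^2R_+R_-=1$. Multiplying the two equations and inserting this relation gives
\[
(2-nq_+-q_-)(2-nq_--q_+)=(nq_+z+q_-/z)(nq_-z+q_+/z),
\]
which simplifies to
\[
\Big(N+\frac{4|D_+|}{\pi}v\Big)\Big(N+\frac{4|D_-|}{\pi}v\Big)=\Big((N-1)z+\frac1z\Big)^2 .
\]
The constants \eqref{eq:constants} are the first two derivatives of $s=-\log\lambda$ with respect to $\log z$ along the zero set of the determinant. Therefore
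\begin{subequations}
\begin{align}
\gamma&=\frac{\pi(N-2)}{2|D|\,\ell}+O(\ell^{-2}),\\
\sigma^2&=\frac{\pi}{2|D|\,\ell}\bigg[N+\frac{(N-2)^2}{N}\Big(\frac{|D_+|-|D_-|}{|D|}\Big)^2\bigg]+O(\ell^{-2}).
\end{align}
\end{subequations}

\begin{remark}
By Theorem~\ref{thm:narrow}(ii), windows of comparable size always lead in the limit to the totally symmetric chain of \cite{BTV}, and the geometry enters only through the corrections in $1/\ell$. The variance in real time is not a rescaling of the variance of that chain. For $N=3$ the chain has $\sigma^2/\gamma=11/4$, while in real time the limit of this ratio is at least $3$ and depends on the two areas.
\end{remark}

\section{Outline of proof}\label{sec:outline}

Write $Y_t=|W_t|_L$. We first show that $\EE e^{\theta Y_t}$ behaves like $e^{t\Lambda(\theta)}$ for small complex $\theta$. We then identify $\Lambda$ by finding in two ways where the double generating function of $Y_t$ converges.

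Let $n(t)$ be the number of jumps of the word up to time $t$. By Markov's inequality,
\begin{equation}\label{eq:jumps}
\PP_x(n(t)\ge n)=\PP_x(\tau_n\le t)\le\lambda^{-t}b(\lambda)^{n-1},\qquad0<\lambda<1 .
\end{equation}
By Assumption~\ref{ass:time}, $n(t)$ thus has all exponential moments, uniformly in $x$. The starting point is a quantitative form of transience.

\begin{proposition}\label{prop:decay}
There are $\lambda_0>1$ and $\rho<1$ such that, for all $x,w,n$,
\begin{equation}\label{eq:decay}
\EE_x\big[\lambda_0^{\tau_{n+1}};\,W_{\tau_n}=w\big]\le C\rho^n .
\end{equation}
Consequently $\PP_x(W_t=w)\le C\lambda_0^{-t}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Let $T(w)$ be the first time at which the word equals $w$. With $T=T(A_{i,j}^{(k)})$, define
\begin{equation}\label{eq:Rprob}
R_{i,j}^{(k)}(\lambda)f(x)\defn\EE_x\big[\lambda^Tf(X_T);\,T<\infty\big].
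\end{equation}
This is the sum, over all sequences of generators that lead from $e_i$ to a first visit of $A_{i,j}^{(k)}$, of the corresponding products of kernels \eqref{eq:P}. By \eqref{eq:decay}, for $|\lambda|\le\lambda_0$ the sequences with more than $n$ steps contribute at most $C\rho^n$ in absolute value.

Sort the sequences by their first step. If it is $A_{i,m}^{(k)}$ with $m\ne j$, the rest is a first passage to $A_{m,j}^{(k)}$. If it is $A_{i,m}^{(-k)}$, then by \ref{G2} the rest splits uniquely into a first passage back to $e_i$ and a first passage to $A_{i,j}^{(k)}$. This gives \eqref{eq:R}. By induction, the $n$th iterate is the sum over a set of first-passage sequences that includes all those with at most $n$ steps. For real $\lambda$, every non-negative solution dominates every iterate. This proves \ref{R1}.

By \ref{G2}, the last step of a first passage is $A_{m,j}^{(k)}$ for some $m\ne j$, and it starts from the word $A_{i,m}^{(k)}$. The expected number of visits to that word is bounded by \eqref{eq:decay}, so Assumption~\ref{ass:harnack} gives the upper bound in \ref{R2}. The sequences $A_{i,j}^{(k)}$ and $A_{i,m}^{(k)},A_{m,j}^{(k)}$ give the lower bound.

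For $|\lambda|^2\le\lambda_0$, the Cauchy--Schwarz inequality and \ref{R2} yield
\[
|R_{i,j}^{(k)}(\lambda)f(x)|^2\le\EE_x[\lambda_0^{T};T<\infty]\cdot R_{i,j}^{(k)}(1)|f|^2(x)\le C\|f\|^2_{L^2(\nu^{(k)})}.
\]
So the rows of the kernel are bounded in $L^2(\nu^{(k)})$, and the Hilbert--Schmidt norm is bounded. Since \eqref{eq:Rprob} is analytic in $\lambda$ for bounded $f$, \ref{R3} follows.
\end{proof}

The next two propositions carry out the two halves of the plan.

\begin{proposition}\label{prop:spectral}
There is a function $\Lambda$, analytic near $0$ and real on the real axis, with $\Lambda(0)=0$ and
\begin{equation}\label{eq:quasi}
\EE_{w,x}\,e^{\theta(Y_t-Y_0)}=e^{t\Lambda(\theta)}\big(1+O(|\theta|)\big)
\end{equation}
uniformly in $w,x,t$ and small complex $\theta$. The limit
\[
\varphi(w,x)\defn\lim_{t\to\infty}\big(\EE_{w,x}[Y_t-Y_0]-\Lambda'(0)t\big)
\]
exists and is bounded. The process $Z_t\defn Y_t-\Lambda'(0)t+\varphi(W_t,X_t)$ is a martingale along any increasing sequence of integrable stopping times. For any two such times,
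\begin{equation}\label{eq:L2}
\EE(Z_S-Z_{S'})^2\le C\big(1+\EE|S-S'|\big).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:identify}
Near $(1,1)$ we have $h=(1-\mu)h_0$, where $\mu$ and $h_0$ are analytic, $h_0(1,1)\ne0$, and both first derivatives of $\mu$ at $(1,1)$ are positive. For small $\theta$,
\[
\mu(e^{-\Lambda(\theta)},e^\theta)=1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:identify} gives $h_\lambda\ne0$ and $\gamma=\mu_z/\mu_\lambda>0$. Differentiating $h(e^{-\Lambda(\theta)},e^\theta)=0$ twice at $\theta=0$ gives $\Lambda'(0)=\gamma$ and $\Lambda''(0)=\sigma^2$. Taking logarithms in \eqref{eq:quasi} and using Cauchy's estimates, we get the claims on the mean and variance. In particular,
\begin{equation}\label{eq:varZ}
\EE(Z_t-Z_0)^2/t\to\sigma^2 .
\end{equation}

By \eqref{eq:quasi} for real $\theta$ and Chernoff's bound, $\PP(|Y_t-\gamma t|>\eta t)$ decays exponentially for each $\eta>0$. The Borel--Cantelli lemma gives \eqref{eq:lln} along the integers, and \eqref{eq:lip} and \eqref{eq:jumps} control the times in between.

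To see that $\sigma^2>0$, fix a time $t_1$ with $\gamma t_1\ge2L_*+2\|\varphi\|_\infty+1$. By Assumption~\ref{ass:harnack}, the jumps $2,\dots,n$ alternate between a generator and its inverse with probability at least $c^{n-1}$. If they do and $\tau_n>t_1$, then $|W_0^{-1}W_{t_1}|\le2$, and so $Z_{t_1}-Z_0\le-1$. By \eqref{eq:jumps} this has probability at least
\[
p\defn c^{n-1}-\lambda^{-t_1}b(\lambda)^{n-1},
\]
whatever the initial condition. Choose $\lambda$ with $b(\lambda)<c$, and then $n$ so large that $p>0$. Martingale increments are orthogonal, so $\EE(Z_{mt_1}-Z_0)^2\ge mp$. Hence $\sigma^2\ge p/t_1$.

By \eqref{eq:quasi}, for $|u|\le c\sqrt t$ the characteristic function of $(Y_t-\gamma t)/(\sigma\sqrt t)$ equals
\[
\exp\big(-u^2/2+O(|u|^3/\sqrt t)\big)\big(1+O(|u|/\sqrt t)\big).
\]
For small $c$ this differs from $e^{-u^2/2}$ by at most $C(|u|+|u|^3)e^{-u^2/4}/\sqrt t$. Esseen's smoothing inequality gives \eqref{eq:be}. Finally, if $Y_t$ is an integer, Chebyshev's inequality shows that it has an atom of mass at least $c/\sqrt t$. This gives the lower bound.
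\end{proof}

For Theorem~\ref{thm:narrow}, map each window affinely onto $[-1,1]$. Let $\cH$ be the $L^2$ space of the arcsine law on $[-1,1]$, let $\Pi$ be the orthogonal projection onto the constants, and let $\Pi^\perp=\Id-\Pi$.

\begin{proposition}\label{prop:kernel}
In the setting of Theorem~\ref{thm:narrow} put $\lambda=e^{-v/\ell}$. There is a $v_0>0$ such that the following hold for small $\eps$.
\begin{enumerate}[label=(\roman*)]
\item The numbers $\hat p_{i,j}^{(k)}$ are analytic functions of $(v,1/\ell)$ for $|v|<v_0$ and $1/\ell$ near $0$. At $1/\ell=0$ they are given by \eqref{eq:plimit}, and at $v=0$ they satisfy $\sum_{j,k}\hat p_{i,j}^{(k)}=1$.
\item Each $\nu_{i,j}^{(k)}$ can be taken to be the arcsine law. The operators $P_{i,j}^{(k)}$ on $\cH$ extend analytically from $0\le v<v_0$ to $|v|<v_0$. There, uniformly and in Hilbert--Schmidt norm,
\begin{equation}\label{eq:Pexp}
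P_{i,j}^{(k)}=\hat p_{i,j}^{(k)}\Pi+O(\eps),\qquad \Pi P_{i,j}^{(k)}\Pi=\hat p_{i,j}^{(k)}\Pi+O(\eps^2).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:narrow}]
For any family $\mathbf P=(P_{i,j}^{(k)})$ of Hilbert--Schmidt operators on $\cH$, define $R_{i,j}^{(k)}$ by the sum over first-passage sequences, and let $\mathfrak h(\mathbf P,z)$ be the determinant \eqref{eq:h}. Apply \eqref{eq:decay} to the chain with all probabilities equal to $1/(2N-2)$. It shows that the sums converge absolutely and uniformly as long as all Hilbert--Schmidt norms are below $\lambda_0/(2N-2)$. Hence $\mathfrak h$ is bounded and analytic in a neighborhood of the point $P_{i,j}^{(k)}\equiv\Pi/(2N-2)$, $z=1$. This neighborhood does not depend on $\eps$.

Consider a point $\mathbf p\Pi$ of this neighborhood, where $\mathbf p$ is a family of numbers. We claim that the derivative of $\mathfrak h$ there vanishes in every direction $\mathbf Q$ with $\Pi\mathbf Q\Pi=0$. By linearity there are three cases. If $\mathbf Q=\Pi\mathbf Q\Pi^\perp$ or $\mathbf Q=\Pi^\perp\mathbf Q\Pi$, all operators are block triangular and $\mathfrak h(\mathbf p\Pi+t\mathbf Q,z)$ does not depend on $t$. If $\mathbf Q=\Pi^\perp\mathbf Q\Pi^\perp$, then
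\[
\mathfrak h(\mathbf p\Pi+t\mathbf Q,z)=\mathfrak h(\mathbf p\Pi,z)\,\mathfrak h(t\mathbf Q,z),
\]
and the last factor is $1+O(t^2)$ because both operators $\Bm$ in \eqref{eq:h} are $O(t)$. This proves the claim. Taylor's formula and \eqref{eq:Pexp} now give
\begin{equation}\label{eq:hclose}
\mathfrak h(\mathbf P(v),e^\theta)=\mathfrak h(\hat{\mathbf p}(v)\Pi,e^\theta)+O(\eps^2)
\end{equation}
in a fixed complex neighborhood of $(v,\theta)=(0,0)$. By Cauchy's estimates the same holds for derivatives at that point.

The left side of \eqref{eq:hclose} is $h(e^{-v/\ell},e^\theta)$ near the origin. The determinant on the right is the finite one that defines $\hat\gamma$ and $\hat\sigma^2$, and it is analytic in $(v,\theta,1/\ell)$. Its $v$-derivative at $(0,0,0)$ is nonzero. Indeed, the numbers \eqref{eq:plimit} have negative $v$-derivatives, hence so do the $R_{i,j}^{(k)}$ and the Perron--Frobenius eigenvalue of $\Bm(1)\Bm(-1)$, which is simple and equal to $1$. Now $\ell\gamma$ and $\ell\sigma^2$ are the first two derivatives of $v$ with respect to $\theta$ along the zero set of the left side, and $\ell\hat\gamma$ and $\ell\hat\sigma^2$ arise in the same way from the finite determinant. Implicit differentiation proves (i).

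When the word is observed at visits to new windows, its kernels are $\lambda$ times the real-time kernels at $v=0$. The same argument applies with $\lambda$ in place of $v$. The $\lambda$-derivative of the limiting determinant is nonzero by Theorem~\ref{thm:main}. This proves (ii).
\end{proof}

For Theorem~\ref{thm:wide} we cut the path into cycles, each containing one visit to the neighborhood of a short wall segment.

\begin{proposition}\label{prop:cycles}
In the setting of Theorem~\ref{thm:wide} put $\ell=\log(1/\delta)$ and $\kappa=\pi(N-1)/|D|$. For a suitable initial condition there are stopping times $0=S_0<S_1<\cdots$ such that $S_n/n\to1/\kappa$ in $L^1$ and, uniformly in $n$ and small $\delta$,
\begin{subequations}
\begin{align}
\EE[Y_{S_n}-Y_{S_{n-1}}]&=\frac2{\pi^2}\log\ell+O(1),\label{eq:cyclemean}\\
\|Z_{S_n}-Z_{S_{n-1}}\|_{L^2}&=\frac{\sqrt{2\ell}}\pi+O(\log^4\ell).\label{eq:cyclevar}
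\end{align}
\end{subequations}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
Fix $\delta$ and let $n\to\infty$. Since $\EE Z_{S_n}=Z_0$ and $\varphi$ is bounded,
\begin{equation}\label{eq:gammacycle}
\gamma=\kappa\lim_{n\to\infty}\EE Y_{S_n}/n .
\end{equation}
By \eqref{eq:L2} we have $\EE(Z_{S_n}-Z_{n/\kappa})^2=o(n)$. So \eqref{eq:varZ} and orthogonality give
\[
\sigma^2=\kappa\lim_{n\to\infty}\frac1n\sum_{m=1}^n\EE(Z_{S_m}-Z_{S_{m-1}})^2 .
\]
Now insert \eqref{eq:cyclemean} and \eqref{eq:cyclevar}.
\end{proof}

\section{Proofs of the main steps}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:decay}}\label{sec:decay}

We split off a simple random walk from the process. For independent increments this is a familiar device; see for example \cite{Gou22}.

Since $N\ge3$, every unit is a product of two generators and also of three. Hence there is an $m$ such that each arrow $A_{i,1}^{(1)}u$ with $u\in\mathbb U$ is a product of exactly $m$ generators, the last of which is $A_{2,1}^{(1)}$. By Assumption~\ref{ass:harnack} there is a $c_0\in(0,1)$ with
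\[
\PP_x\big(W_{\tau_m}=A_{i,1}^{(1)}u,\ X_{\tau_m}\in\cdot\big)\ge\tfrac14c_0\,\nu_{2,1}^{(1)},\qquad x\in I_i,\ u\in\mathbb U .
\]

Group the jumps after the first one into blocks of $m$. By the last inequality we can generate the blocks as follows. Each block is \emph{marked} independently with probability $c_0$. A marked block that starts in $I_i$ has increment $A_{i,1}^{(1)}u$ with $u$ uniform on $\mathbb U$, and an independent final state with law $\nu_{2,1}^{(1)}$. An unmarked block uses the normalized remainder of the law.

Condition on the marks, on the states at the ends of all blocks, and on all increments outside the marked blocks. The elements $u$ remain independent and uniform. Lemma~\ref{lem:kesten}, averaged over the marks, gives
\[
\PP_x(W_{\tau_n}=w)\le\big(1-c_0+c_0\sqrt3/2\big)^{\lfloor (n-1)/m\rfloor},\qquad n\ge1.
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{eq:decay} is at most
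\[
\Big(\sup_x\EE_x\lambda_0^{2\tau_1}\Big)^{(n+1)/2}\,\PP_x(W_{\tau_n}=w)^{1/2}.
\]
The supremum tends to $1$ as $\lambda_0\downarrow1$, by Assumption~\ref{ass:time} and Jensen's inequality. This proves \eqref{eq:decay}. Finally,
\[
\PP_x(W_t=w)\le\sum_{n\ge0}\PP_x(W_{\tau_n}=w,\ \tau_{n+1}>t)\le C\lambda_0^{-t},
\]
as claimed. \qed

\subsection{Proof of Proposition~\ref{prop:spectral}}

Fix $\alpha>0$ with $e^{4\alpha}\rho<1$. Consider the Banach space of bounded measurable functions $f(w,x)$, defined when $w$ has target $J(x)$, with finite norm
\[
\|f\|\defn\|f\|_\infty+[f],\qquad [f]\defn\sup_{x,w,w'}e^{\alpha(w\wedge w')}|f(w,x)-f(w',x)| .
\]
The operators
\[
Q_\theta^tf(w,x)\defn\EE_x\big[e^{\theta(|wW_t|_L-|w|_L)}f(wW_t,X_t)\big]
\]
form a semigroup in $t$.

We first check that they are bounded. Compare the integrands for $w$ and $w'$. If $|W_t|<w\wedge w'$, then by Lemma~\ref{lem:suffix} the exponents agree and $wW_t\wedge w'W_t\ge(w\wedge w')-|W_t|-2$. Otherwise $e^{\alpha(w\wedge w')}\le e^{\alpha|W_t|}$, and we bound the two integrands separately. Together with \eqref{eq:lip} this gives
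\[
\|Q_\theta^t\|\le C\sup_x\EE_x\,e^{(\alpha+L_*|\theta|)n(t)} .
\]
By \eqref{eq:jumps} the norm is locally bounded in $(\theta,t)$. Since $Q_\theta^tf(w,x)$ is entire in $\theta$, Cauchy's estimates show that $\theta\mapsto Q_\theta^t$ is analytic in operator norm.

Next we show that $Q_0^t$ contracts the seminorm. If $\can(w,W_t)\ge r$, then by \ref{G2} the process has visited the prefix of $w^{-1}$ of length $r$, which takes at least $r$ jumps. So \eqref{eq:decay} gives $\PP_x(\can(w,W_t)\ge r)\le C\rho^r$, and $\EE_xe^{4\alpha\can(w,W_t)}\le C$. There are at most $(2N)^r$ words of length at most $r$ with a given source. Proposition~\ref{prop:decay} therefore gives $\PP_x(|W_t|\le ct)\le Ce^{-ct}$ for a small $c$, and hence $\EE_xe^{-2\alpha|W_t|}\le Ce^{-ct}$. By Lemma~\ref{lem:suffix} and the Cauchy--Schwarz inequality,
\[
[Q_0^tf]\le e^{2\alpha}[f]\sup_{x,w,w'}\EE_x\,e^{-\alpha|W_t|+2\alpha\max\{\can(w,W_t),\,\can(w',W_t)\}}\le Ce^{-ct}[f].
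\]

Put $F(x)=Q_0^tf(e_{J(x)},x)$. The last bound shows that $Q_0^{2t}f(w,x)=\EE_xF(X_t)+O(e^{-ct}\|f\|)$. By Assumption~\ref{ass:doeblin}, the oscillation of $x\mapsto\EE_xF(X_t)$ is at most $Ce^{-ct}\|f\|$. So the oscillation of $Q_0^tf$ decays exponentially. For real $f$ its supremum decreases in $t$ and its infimum increases. Hence $Q_0^t$ converges in norm, exponentially fast, to a projection onto the constants.

Thus $1$ is a simple eigenvalue of $Q_0^1$, and the rest of the spectrum lies in a smaller disk. By analytic perturbation theory \cite[Chapter~VII]{Kato}, for small $\theta$ there are an analytic eigenvalue $e^{\Lambda(\theta)}$ and an analytic rank one projection $\pi_\theta$ such that
\[
Q_\theta^n=e^{n\Lambda(\theta)}\big(\pi_\theta+O(e^{-cn})\big)
\]
for integers $n$, uniformly in $\theta$. This extends to all times. Indeed, $Q_\theta^t$ commutes with $\pi_\theta$, so it acts on the range of $\pi_\theta$ by a scalar that is multiplicative and locally bounded in $t$. For real $\theta$ the function $\pi_\theta1$ is real and close to $1$, so the scalar is positive and equals $e^{t\Lambda(\theta)}$. By analyticity this also holds for complex $\theta$. We conclude that
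\begin{equation}\label{eq:Qt}
e^{-t\Lambda(\theta)}\,\EE_{w,x}\,e^{\theta(Y_t-Y_0)}=\pi_\theta1(w,x)+O(e^{-ct}).
\end{equation}
The left side is uniformly bounded, is analytic in $\theta$, and equals $1$ at $\theta=0$. This proves \eqref{eq:quasi}.

Differentiating \eqref{eq:Qt} at $\theta=0$ shows that $\varphi_t(w,x)\defn\EE_{w,x}[Y_t-Y_0]-\Lambda'(0)t$ is uniformly bounded and converges uniformly. For an integrable stopping time $S$, put $S(t)=\min(S,t)$. The strong Markov property gives
\[
\varphi_t(w,x)=\EE_{w,x}\big[Y_{S(t)}-Y_0-\Lambda'(0)S(t)+\varphi_{t-S(t)}(W_{S(t)},X_{S(t)})\big].
\]
Since $\EE\,n(S)\le C(1+\EE S)$, we may let $t\to\infty$ and obtain $\EE Z_S=Z_0$. The martingale property follows by the strong Markov property. For \eqref{eq:L2}, split the interval from $\min(S,S')$ to $\max(S,S')$ into pieces of length one and a last shorter piece. The increments of $Z$ over these pieces are orthogonal, and their conditional second moments are bounded by \eqref{eq:lip} and \eqref{eq:jumps}. \qed

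\subsection{Proof of Proposition~\ref{prop:identify}}

Let $\Km(\lambda,z)=\Bm(1;\lambda,z)\Bm(-1;\lambda,z)$, acting on $L^2(\nu)$ with $\nu=\nu^{(-1)}$. For any $i,j$ there is an index different from both. So by \ref{R2} the kernel of $\Km(1,1)$ with respect to $\nu$ lies between two positive constants. By Jentzsch's theorem \cite[Theorem~V.6.6]{Schaefer}, its spectral radius is an algebraically simple eigenvalue, all other eigenvalues have smaller modulus, and the right and left eigenfunctions $\phi,\phi^*$ are positive.

Let $\mu(\lambda,z)$ be the analytic continuation of this eigenvalue. Its derivatives at $(1,1)$ are $\langle\phi^*,(\partial\Km)\phi\rangle/\langle\phi^*,\phi\rangle$. The kernels $\partial_\lambda\Km$ and $\partial_z\Km$ are non-negative. They are nonzero because $T>0$ in \eqref{eq:Rprob} and $L_*>0$. Hence both derivatives of $\mu$ are positive. For real $(\lambda,z)$ near $(1,1)$, continuity of the spectral projection gives
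\begin{equation}\label{eq:Kd}
\|\Km^d\|\asymp\langle1,\Km^d1\rangle\asymp\mu^d,\qquad d\ge0 .
\end{equation}

Fix such $(\lambda,z)$. Let $X_0$ have law $\nu$, let $W_0$ be a unit, and put
\[
\mathcal G(\lambda,z)\defn\int_0^\infty\lambda^t\,\EE z^{Y_t}\,dt,\qquad
\mathcal S(x)\defn\int_0^\infty\lambda^t\,\PP_x(W_t=W_0)\,dt,
\]
with sums in place of integrals in discrete time. By \eqref{eq:quasi}, $\mathcal G$ is finite if and only if $\lambda e^{\Lambda(\log z)}<1$.

On the other hand, $\mathcal S\asymp1$ on $I$. The upper bound follows from Proposition~\ref{prop:decay}. The lower bound holds because $\PP_x(\tau_1>c)\ge\frac12$ on $I$, by Assumption~\ref{ass:time}. The strong Markov property at $T(w)$ gives
\[
\mathcal G\asymp\sum_wz^{|w|_L}\,\EE\big[\lambda^{T(w)};\,T(w)<\infty\big].
\]
By \ref{G2}, the first passage to $w$ consists of successive first passages along its letters. Summing over reduced words with $d$ letters, we get
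\[
\mathcal G\asymp1+\sum_{d\ge1}\sum_{k=\pm1}\int\underbrace{\Bm(k)\Bm(-k)\Bm(k)\cdots}_{d\text{ factors}}\,1\;d\nu .
\]
The terms are non-negative and include every $\langle1,\Km^d1\rangle$. By \ref{R3}, a term with $d$ factors is at most $C\|\Km^{\lfloor(d-1)/2\rfloor}\|$. So by \eqref{eq:Kd}, $\mathcal G$ is finite if and only if $\mu(\lambda,z)<1$.

Comparing the two criteria and using continuity, we obtain $\mu(e^{-\Lambda(\theta)},e^\theta)=1$ for small real $\theta$, and then for complex $\theta$. In particular $\mu(1,1)=1$. Splitting off the eigenvalue $\mu$ gives $h=(1-\mu)h_0$, where $h_0$ is the determinant on the complementary spectral subspace. All eigenvalues of $\Km(1,1)$ on that subspace have modulus less than $1$, so $h_0(1,1)\neq0$. \qed

\subsection{Proof of Proposition~\ref{prop:kernel}}

For $x,y$ on the real axis near the points $x_i$, and for small $s\neq0$,
\begin{equation}\label{eq:green}
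\Gamma_k(x,y;s)=\frac{\pi}{2s|D_k|}-\beta\big(s(x-y)^2\big)\log|x-y|+H_k(x,y;s).
\end{equation}
Here $\beta$ is entire with $\beta(0)=1$, and $H_k$ is smooth in $(x,y)$ and analytic in $s$ near $0$. To see this, subtract from $\Gamma_k$ a fundamental solution that is entire in $s$, together with its mirror image in the real axis. The remainder extends by even reflection to a solution of $\frac12\Delta u=su$ in each variable, so it is smooth. The pole comes from the constant eigenfunction, since $0$ is a simple isolated eigenvalue of the Neumann Laplacian in $D_k$.

\emph{Step 1: the finite matrices.} Let $s=v/\ell$ and $\eta_k=2v|D_k|/\pi$. By \eqref{eq:green},
\[
\ell^{-1}\mathbf G_k=\mathbf U_k+\eta_k^{-1}\one\one^T,\qquad \mathbf U_k=\Id+\ell^{-1}\mathbf C_k(v/\ell),
\]
where $\one$ is the vector of ones and $\mathbf C_k$ is an analytic matrix function that does not depend on $\eps$. Hence
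\begin{equation}\label{eq:SM}
\ell\,\mathbf G_k^{-1}=\mathbf U_k^{-1}-\frac{\mathbf U_k^{-1}\one\one^T\mathbf U_k^{-1}}{\eta_k+\one^T\mathbf U_k^{-1}\one}.
\end{equation}
This is analytic in $(v,1/\ell)$ near $(0,0)$. It equals $\Id-q_k\one\one^T$ at $1/\ell=0$, and it annihilates $\one$ at $v=0$. Part (i) follows from \eqref{eq:phat}.

\emph{Step 2: the arcsine law.} Use the conformal coordinates $x_j+\alpha_j\eps\cosh(r+\mathrm i\omega)$ with $0\le r\le1$ and $0\le\omega\le\pi$. The upper side of $I_j$ becomes the side $r=0$ of a rectangle, in which $B$ is a time change of Brownian motion reflected at $\omega=0$ and $\omega=\pi$. Starting from $r=\frac12$, the value of $\omega$ on reaching $r=0$ before $r=1$ has a density between two positive constants. Summing over the successive attempts to reach $r=0$ shows that $P_{i,j}^{(1)}(1)(x,\cdot)$ is comparable to its total mass times the uniform law of $\omega$, which is the arcsine law. The lower side is symmetric. Replacing the $\nu_{i,j}^{(k)}$ by comparable measures does not change $h$.

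\emph{Step 3: single layer potentials.} Let $\mathcal V_k$ be the operator on $\cH^N$ with kernel $\Gamma_k$ with respect to the arcsine laws. The Chebyshev polynomials $T_n$ form an orthogonal basis of $\cH$, and the kernel $-\log|\xi-\xi'|$ has eigenvalue $\log2$ on $T_0$ and $1/n$ on $T_n$ for $n\ge1$. Define $\cN T_n=\max(n,1)T_n$, and let $\cH_1$ be the domain of $\cN$ with the norm $\|\cN\cdot\|$. We let $\Pi$ and $\cN$ act on each component of $\cH^N$. Then \eqref{eq:green} gives
\[
\mathcal V_k=\mathbf G_k\Pi+\cN^{-1}\Pi^\perp+\cE_k,
\]
where each block of $\cE_k$ is analytic in $v$ and has a kernel on $[-1,1]^2$ of the form
\[
\eps(a\xi+a'\xi')+O(\eps^2)\quad\text{in }C^1,
\]
with bounded coefficients $a,a'$. The term that contains $\beta-1$ is $O(|s|\eps^2\ell)=O(\eps^2)$ in $C^1$. Putting $\xi=\cos\omega$ and applying Parseval's identity to the derivatives of the kernel, we find
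\begin{equation}\label{eq:E}
\cE_k\cN=O(\eps),\qquad\cN\cE_k=O(\eps),\qquad\Pi\,\cE_k\cN\,\Pi=O(\eps^2)
\end{equation}
in Hilbert--Schmidt norm. The last bound uses that $\xi$ has mean zero.

Put
\[
M_k^0\defn\mathbf G_k^{-1}\Pi+\Pi^\perp,\qquad M_k\defn M_k^0\big(\Id+\cE_k\cN M_k^0\big)^{-1},
\]
so that $\mathcal V_k\cN M_k=\Id$ for $v\ne0$. Denoting blocks by subscripts, define
\begin{equation}\label{eq:Ptilde}
\tilde P_{i,j}^{(k)}\defn-\big((M_+)_{i,i}+(M_-)_{i,i}\big)^{-1}(M_k)_{i,j}.
\end{equation}
This expression is unchanged if both $M_\pm$ are multiplied on the left by $\mathcal L\defn\ell\Pi+\Pi^\perp$. By \eqref{eq:SM}, the operators $M_k^0$ and $\mathcal LM_k^0$ are uniformly bounded, and $\mathcal L\big((M^0_+)_{i,i}+(M^0_-)_{i,i}\big)$ has a uniformly bounded inverse. All of them commute with $\Pi$ and $\cN$.

By \eqref{eq:E}, the inverses in $M_k$ and in \eqref{eq:Ptilde} are therefore given by Neumann series that converge both on $\cH$ and on $\cH_1$. The term of order zero in \eqref{eq:Ptilde} is $\hat p_{i,j}^{(k)}\Pi$. The terms of order one are blocks of $\cE_\pm\cN$, multiplied on both sides by bounded operators that commute with $\Pi$. The rest is $O(\eps^2)$. Hence $\tilde P_{i,j}^{(k)}$ is analytic in $v$ and satisfies \eqref{eq:Pexp}.

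\emph{Step 4: identification.} It remains to show that $P_{i,j}^{(k)}=\tilde P_{i,j}^{(k)}$ for $0<v<v_0$, since $v=0$ follows by continuity. Let $f$ be a polynomial on $I_j$. Let $F^{(k)}\in\cH_1^N$ have the entry $\tilde P_{i,j}^{(k)}f$ in place $i$, the entry $f$ in place $j$, and zeros elsewhere. Let $F^{(-k)}$ have the same entry in place $i$ and zeros elsewhere. Put $\zeta^\pm=\cN M_\pm F^{(\pm)}\in\cH^N$. Let $u_\pm$ be the potential in $D_\pm$, with kernel $\Gamma_\pm$, of the measure with density $\zeta^\pm$ with respect to the arcsine laws.

These measures have finite logarithmic energy, so $u_\pm\in H^1(D_\pm)$. The traces of $u_\pm$ on the windows are $\mathcal V_\pm\zeta^\pm=F^{(\pm)}$, so they agree on $I_i$. By \eqref{eq:Ptilde} we have $\zeta^+_i+\zeta^-_i=0$, so the fluxes through $I_i$ cancel. Thus $(u_+,u_-)$ is the weak solution of the problem in Remark~\ref{rem:bvp}, and $P_{i,j}^{(k)}f=\tilde P_{i,j}^{(k)}f$. Both operators are bounded on $\cH$, and polynomials are dense. \qed

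\subsection{Proof of Proposition~\ref{prop:cycles}}

All constants in this proof are independent of $\delta$. Fix $r_0>0$ so small that the closed disks of radius $4r_0$ about $b_0,\dots,b_N$ are disjoint and lie in the given neighborhood of $[b_0,b_N]$. A bounded change of $\ell$ does not affect the claims, so we take $\ell=\log(2r_0/\delta)$.

Around $b_j$, $1\le j\le N-1$, use the conformal coordinates $b_j+\delta\cosh(r+\mathrm i\omega)$ with $r\ge0$. The wall segment is $r=0$, and the two adjacent windows are the lines $\omega\in\pi\mathbb Z$. Call $r=\ell$ the inner ellipse and $r=\ell+1$ the outer ellipse. As $\delta\to0$ they approach the circles of radii $r_0$ and $er_0$.

Start on an outer ellipse, with $W_0$ a unit. A \emph{cycle} has two parts: the path runs until it hits one of the inner ellipses, and then until it hits the surrounding outer ellipse. Let $S_n$ be the end of the $n$th cycle, and put
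\[
g_n\defn W_{S_{n-1}}^{-1}W_{S_n},\qquad
\cK_n\defn\{W_{S_{n-1}}^{-1}W_t:S_{n-1}\le t\le S_n\},\qquad K_n\defn\#\cK_n .
\]

\emph{Step 1: one cycle.} Let $U_n$ be the number of jumps of the word in the first part of cycle $n$. Until the path comes within $r_0/2$ of one of $b_1,\dots,b_{N-1}$, its law does not depend on $\delta$. Apply the positivity of the transition density and \eqref{eq:jumps} for one fixed value of $\delta$. We see that the duration of the first part and $U_n$ have exponential tails, uniformly in $\delta$ and conditionally on the past. By symmetry in the real axis, the second part lasts as long as the exit of a planar Brownian motion from the outer ellipse. So $S_n-S_{n-1}$ has a uniformly bounded conditional second moment.

In the second part, after a time change, $r$ is a Brownian motion started at $\ell$, reflected at $0$ and stopped at $\ell+1$, and $\omega$ is an independent Brownian motion. The changes $\Omega_n$ of $\omega$ therefore satisfy, conditionally on the past,
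\[
\chi(u)\defn\EE e^{\mathrm iu\Omega_n}=\frac{\cosh(u\ell)}{\cosh(u(\ell+1))}=\frac1{\cosh u+\sinh u\tanh(u\ell)} .
\]
For $0\le u\le1$ this gives $1-\chi(u)=u\tanh(u\ell)+O(u^2)$. Hence
\begin{equation}\label{eq:Omega}
\EE|\Omega_n|=\frac2\pi\int_0^\infty\frac{1-\chi(u)}{u^2}\,du=\frac2\pi\log\ell+O(1),\qquad\EE\Omega_n^2=2\ell+1 .
\end{equation}
Put $\psi(y)=\min(1/y,\ell/y^2)$. The bound $1-\chi(u)\le|u|$ and Chebyshev's inequality give $\PP(|\Omega_n|>y)\le C\psi(y)$. By the reflection principle, the same bound holds for the largest change $\Omega_n^*$ of $\omega$ during the second part.

Successive lines $\omega\in\pi\mathbb Z$ are joined by generators with alternating upper indices. Therefore
\begin{equation}\label{eq:gOmega}
\big||g_n|-|\Omega_n|/\pi\big|\le U_n+3,\qquad K_n\le U_n+2+2\Omega_n^*/\pi .
\end{equation}
In particular, conditionally on the past,
\begin{equation}\label{eq:Ktail}
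\PP(K_n>y)\le C\psi(y),\qquad\EE K_n^{1/2}\le C,\qquad
\PP(K_{n}+\dots+K_{n+m-1}>y)\le Cm^3\psi(y).
\end{equation}
The last bound is a union bound, using $\psi(y/m)\le m^2\psi(y)$.

To find the rate of cycles, let $f$ be the Jacobian of the map to $(r,\omega)$ on the $N-1$ rings $\ell-1<r<\ell$, and zero elsewhere. Its area integral is $2\pi(N-1)$. The integral of $f(B_t)$ over a cycle is the time that the one-dimensional motion $r$ spends in $(\ell-1,\ell)$. These times are independent and identically distributed with mean $2$. The ergodic theorem gives $2n/S_n\to2\pi(N-1)/|D|$ almost surely. Since $S_n/n$ is bounded in $L^2$, it converges to $1/\kappa$ in $L^1$.

\emph{Step 2: marked cycles.} Fix a small disk $O$ centered on $I_1$, away from the wall and from the disks of radius $4r_0$. Consider a state with label $i$ on an outer ellipse, and let $u\in\mathbb U$. With probability at least $c$, the path follows a tube that avoids the boundary and the disks of radius $2r_0$, and arrives near the center of $O$ with the word $A_{i,1}^{(1)}u$. From there its exit law on $\partial O$ dominates a fixed multiple of the uniform law.

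Let $(g',X')$ be the increment and the final state of the remainder of a cycle, started from the uniform law on $\partial O$ with label $1$. As in Section~\ref{sec:decay}, we may mark the cycles independently with a probability $c_0>0$, in such a way that a marked cycle has increment $A_{i,1}^{(1)}ug'$ and final state $X'$, where $u$ is uniform on $\mathbb U$ and independent of $(g',X')$. The full path of each cycle is then sampled given its increment and its two end states.

Consider $m$ consecutive cycles, and let $\mathcal A$ be a finite set of arrows determined by the increments $g_n$ and the sets $\cK_n$ of the other cycles. Let $V$ be the number of marked cycles among the $m$. Condition on the marks, all end states, all $g'$, all unmarked increments and the paths of the other cycles. By Lemma~\ref{lem:kesten}, the product of the $m$ increments lies in $\mathcal A$ with probability at most
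\begin{equation}\label{eq:marked}
\EE\min\big\{1,\#\mathcal A\,(\sqrt3/2)^V\big\}\le\EE\big[(\#\mathcal A)^{1/4}(\sqrt3/2)^{V/4}\big]\le\big(\EE(\#\mathcal A)^{1/2}\big)^{1/2}\rho_1^m
\end{equation}
for some $\rho_1<1$. For an integer $y\ge2$, choose $m=m(y)\le C\log y$ with $\rho_1^m\le y^{-4}\le\psi(y)^2$.

\emph{Step 3: cancellations.} Let $v$ be a word of length $y$. If $v$ is visited during the first $m$ cycles, then $K_1+\dots+K_m>y$. If it is visited in cycle $n>m$, then $g_1\cdots g_{n-1}\in v\cK_n^{-1}$. By \eqref{eq:Ktail} and \eqref{eq:marked}, the probability that $v$ is ever visited is at most $Cm^3\psi(y)+C\rho_1^m\le C\psi(y)\log^3y$. Apply this to the prefixes of $w^{-1}$ and use \ref{G2}. For every $w$ and every state $x$ on an outer ellipse we obtain
\begin{equation}\label{eq:forward}
\EE_x\sup_t\can(w,W_t)\le1+C\sum_{y\ge2}\psi(y)\log^3y\le C\log^4\ell .
\end{equation}

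The cancellation against the actual past is much smaller. Let $\xi_n=\can(W_{S_{n-1}},g_n)$, and suppose that $\xi_n\ge y$. Then $K_n>y$. Let $v$ be the prefix of $g_n$ of length $y$. The word $W_{S_{n-1}}v$ is a prefix of $W_{S_{n-1}}$, so by \ref{G2} it was visited in some cycle $n-p$ with $p\ge1$. If $p\le m$, then $K_{n-m}+\dots+K_{n-1}>y$, where terms with non-positive index are omitted. If $p>m$, we use that
\[
g_{n-p+1}\cdots g_{n-1}\in g_{n-p}^{-1}\,\cK_{n-p}\,v^{-1}.
\]
By \eqref{eq:Ktail} and \eqref{eq:marked},
\[
\PP(\xi_n\ge y)\le Cm^3\psi(y)^2+C\rho_1^m\le C\psi(y)^2\log^3y .
\]
Hence $\EE\xi_n\le C$ and $\EE\xi_n^2\le C\log^4\ell$.

\emph{Step 4: conclusion.} The increment $Y_{S_n}-Y_{S_{n-1}}$ differs from $|g_n|$ by at most $2\xi_n+1$. By \eqref{eq:gOmega}, it differs from $|\Omega_n|/\pi$ by $O(1)$ in $L^1$ and by $O(\log^2\ell)$ in $L^2$. With \eqref{eq:Omega} this proves \eqref{eq:cyclemean}. By \eqref{eq:gammacycle}, which does not rely on \eqref{eq:cyclevar}, it follows that $\gamma=O(\log\ell)$.

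It remains to control $\varphi$ at states $x$ on the outer ellipses. Put $\bar\varphi(x)=\varphi(e_{J(x)},x)$. The definition of $\varphi$ and \eqref{eq:forward} give $|\varphi(w,x)-\bar\varphi(x)|\le C\log^4\ell$. By the martingale property,
\[
\bar\varphi(x)=\EE_x\big[|g_1|-\gamma S_1+\varphi(g_1,X_{S_1})\big]=\EE_x\bar\varphi(X_{S_1})+O(\log^4\ell).
\]
By Step 2, the laws of $X_{S_1}$ have a common part of mass $c_0$. So the oscillation of $\bar\varphi$ over these states, which is finite, is at most $1-c_0$ times itself plus $C\log^4\ell$. Hence it is $O(\log^4\ell)$. We conclude that $Z_{S_n}-Z_{S_{n-1}}$ differs from $|\Omega_n|/\pi$ by $O(\log^4\ell)$ in $L^2$, and \eqref{eq:cyclevar} follows from \eqref{eq:Omega}. \qed

\appendix

\section{Supplemental proofs}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:suffix}]
Write $w=uv$ and $w'=u'v$ with $|v|=w\wedge w'$, and let $r$ be the maximum in the statement. If $r<|v|$, the first letter of $v$ is not canceled, and a merger does not change its upper index. So the reduced forms of $wg$ and $w'g$ are $u$ and $u'$ followed by the reduced form of $vg$, which has at least $|v|+|g|-2r-1$ letters. This gives both claims, and it covers the case $|g|<|v|$ because $r\le|g|$. If $r\ge|v|$, both products end with the last $|g|-r-1$ letters of $g$, and $|g|-r-1\ge|v|+|g|-2r-2$.
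\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kesten}]
The loops at the object $1$ form the free group on $A_{1,j}^{(1)}A_{j,1}^{(-1)}$, $2\le j\le N$. So $\mathbb U$ is the standard generating set of a free subgroup of rank two. By Kesten's theorem \cite{Kesten}, applied on each coset, averaging over $\mathbb U$ is an operator of norm $\sqrt3/2$ on $\ell^2$ of the loop group. The arrows $g_1,\dots,g_{r-1}$ are loops at $1$, and they act by unitary translations. The probability is a matrix coefficient of a product of these translations and $r$ averaging operators.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
The compact surface $D$ is covered by charts onto disks and half-disks that are bi-Lipschitz on each of $D_\pm$. This is clear except at an endpoint of a window. There, flatten the two boundaries, and adjust one of the maps so that they agree along the window. This gives a disk slit along a radius, and halving the polar angle gives a half-disk. In each chart the Dirichlet form is uniformly elliptic with bounded measurable coefficients, and it extends across the boundary by even reflection. By the parabolic Harnack inequality \cite{Moser,Sturm}, $B$ is a Feller diffusion with a continuous, strictly positive transition density, and its non-negative harmonic functions satisfy Harnack's inequality up to the reflecting boundary. Away from that boundary, $B$ is a planar Brownian motion.

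For a Borel set $F\subset I_j$, let $u(y)$ be the probability that the motion started at $y$ first hits $\bigcup_{m\ne i}I_m$ in $F$, arriving from $D_k$. This function is harmonic on the connected open set $D\setminus\bigcup_{m\neq i}I_m$, which contains the compact set $I_i$. So $u(x)\le Cu(x')$ for $x,x'\in I_i$, with $C$ independent of $F$. For $F=I_j$ we have $u>0$, since the path can follow a tube in $D_k$ that crosses the interior of $I_j$. This proves Assumption~\ref{ass:harnack} in cases (a) and (b). In case (c) it is the positivity of the $p_{i,j}^{(k)}$.

In cases (b) and (c) we have $\tau_1=1$, so Assumption~\ref{ass:time} is trivial. From any label there is a sequence of three generators ending with $A_{2,1}^{(1)}$. So Assumption~\ref{ass:doeblin} follows from Assumption~\ref{ass:harnack}.

In case (a), take a small disk centered at an interior point of $I_j$, and in it two smaller closed disks $O_\pm\subset D_\pm$. From any starting point, $B_1\in O_+$ with probability at least $c$. From there the path can stay in the larger disk and end in $O_-$ at time $2$, with a density bounded below. It has then crossed $I_j$, so its label is $j$. This proves Assumption~\ref{ass:doeblin}. Choosing $j\ne J_0$ gives $\PP_x(\tau_1\le2)\ge c$, so $\tau_1$ has a uniform exponential tail. Finally, the windows are at positive distance from each other and $B$ is a continuous Feller process on a compact space. Therefore $\sup_{x\in I}\PP_x(\tau_1\le t)\to0$ as $t\downarrow0$, which gives $b(\lambda)\to0$.
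\end{proof}

\begin{thebibliography}{99}

\bibitem{AKKL} H.~Ammari, K.~Kalimeris, H.~Kang, and H.~Lee, \emph{Layer potential techniques for the narrow escape problem}, arXiv:1003.2275.

\bibitem{AS} G.~J. Astudillo Hernandez and M.~Stadlbauer, \emph{On fluctuations of the drift in hyperbolic groups}, arXiv:2609.18053.

\bibitem{BQ} Y.~Benoist and J.-F. Quint, \emph{Central limit theorem on hyperbolic groups}, Izv. Math., 80 (2016).

\bibitem{BTV} G.~Bonner, J.-L. Thiffeault, and B.~Valk\'o, \emph{On a random entanglement problem}, arXiv:2010.08524.

\bibitem{BD} C.~Bordenave and B.~Dubail, \emph{Markovian linearization of random walks on groups}, arXiv:2011.14127.

\bibitem{FOT} M.~Fukushima, Y.~Oshima, and M.~Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GI} X.~Geng and G.~Iyer, \emph{Long time asymptotics of heat kernels and Brownian winding numbers on manifolds with boundary}, arXiv:1804.00368.

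\bibitem{Gilch} L.~A. Gilch, \emph{Central limit theorems for drift and entropy of random walks on free products}, arXiv:2510.17601.

\bibitem{Gou17} S.~Gou\"ezel, \emph{Analyticity of the entropy and the escape rate of random walks in hyperbolic groups}, Discrete Anal. (2017).

\bibitem{Gou22} S.~Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math., 4 (2022).

\bibitem{Gruet} J.-C. Gruet, \emph{On the length of the homotopic Brownian word in the thrice punctured sphere}, Probab. Theory Related Fields, 111 (1998), pp.~489--516.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1995.

\bibitem{Kesten} H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc., 92 (1959), pp.~336--354.

\bibitem{Lalley} S.~P. Lalley, \emph{Finite range random walk on free groups and homogeneous trees}, Ann. Probab., 21 (1993), pp.~2087--2130.

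\bibitem{LP} \'E.~Le Page, \emph{Th\'eor\`emes limites pour les produits de matrices al\'eatoires}, in Probability Measures on Groups, Lecture Notes in Math. 928, Springer, 1982, pp.~258--303.

\bibitem{Led95} F.~Ledrappier, \emph{Central limit theorem in negative curvature}, Ann. Probab., 23 (1995), pp.~1219--1233.

\bibitem{Led01} F.~Ledrappier, \emph{Some asymptotic properties of random walks on free groups}, in Topics in Probability and Lie Groups: Boundary Theory, CRM Proc. Lecture Notes 28, 2001, pp.~117--152.

\bibitem{MS} P.~Mathieu and A.~Sisto, \emph{Deviation inequalities for random walks}, Duke Math. J., 169 (2020).

\bibitem{Moser} J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math., 17 (1964), pp.~101--134.

\bibitem{PWPK} S.~Pillay, M.~J. Ward, A.~Peirce, and T.~Kolokolnikov, \emph{An asymptotic analysis of the mean first passage time for narrow escape problems: Part I: Two-dimensional domains}, Multiscale Model. Simul., 8 (2010), pp.~803--835.

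\bibitem{PY} J.~Pitman and M.~Yor, \emph{Asymptotic laws of planar Brownian motion}, Ann. Probab., 14 (1986), pp.~733--779.

\bibitem{SS} S.~Sawyer and T.~Steger, \emph{The rate of escape for anisotropic random walks in a tree}, Probab. Theory Related Fields, 76 (1987), pp.~207--230.

\bibitem{Schaefer} H.~H. Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, 1974.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Spitzer} F.~Spitzer, \emph{Some theorems concerning 2-dimensional Brownian motion}, Trans. Amer. Math. Soc., 87 (1958), pp.~187--197.

\bibitem{Sturm} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces III. The parabolic Harnack inequality}, J. Math. Pures Appl., 75 (1996), pp.~273--297.

\end{thebibliography}

\end{document}
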